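\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hn{\mathbb{H}^n}
\newcommand\Sn{\mathbb{S}^{n-1}}
\newcommand\TQ{\mathbb{T}_Q}
\newcommand\dd{\,\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}

\title[Dispersive estimates for the fractional Laplacian]
{A short proof of the dispersive estimates for the fractional Laplacian on hyperbolic spaces and homogeneous trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dispersive estimates of Anker, Palmirotta and Sire for the fractional Schr\"odinger equation on real hyperbolic spaces and homogeneous trees. At high frequency, the hyperbolic kernel is exactly a Euclidean Fourier integral with phase $x\cdot\xi+t|\xi|^\alpha$ and an amplitude that decays exponentially in $|x|$. One stationary phase argument then covers all distances and both ranges $\alpha<1$ and $\alpha>1$. We also show that one endpoint of the original statement needs a logarithmic factor.
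\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the dispersive estimates obtained by Anker, Palmirotta and Sire \cite{APS} for the Cauchy problem
\[
i\partial_tu+(-\Delta)^{\alpha/2}u=0,\qquad u|_{t=0}=u_0,
\]
posed on the real hyperbolic space $\Hn$, $n\ge2$, or on the homogeneous tree $\TQ$ of degree $Q+1\ge3$. To state the results, set
\[
\sigma_0=\Bigl(1-\frac\alpha2\Bigr)n,\qquad
\nu=\frac{n-\sigma}\alpha,\qquad
\kappa=\frac{n-2\sigma}{2(\alpha-1)},
\]
and note that
\begin{equation}\label{eq:numerology}
\nu-\frac n2=\frac{\sigma_0-\sigma}\alpha,\qquad
\kappa-\frac n2=\frac{\sigma_0-\sigma}{\alpha-1}.
\end{equation}

\begin{theorem}[Hyperbolic spaces]\label{thm:H}
Let $n\ge2$ and $2<q\le\infty$. Assume one of the following, and define $m$ and $\delta$ accordingly:
\begin{itemize}
\item[\rm(H1)] $1<\alpha<2$ and $0\le\sigma\le\frac n2$, with $m=2\max\{\nu,\kappa\}$ and $\delta=\frac32$;
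\item[\rm(H2)] $0<\alpha<1$ and $\sigma_0\le\sigma\le n$, with $m=2\nu$ and $\delta=\min\{\frac32,\kappa\}$.
\end{itemize}
Then, on $\Hn$,
\begin{align}
\bigl\|(-\Delta)^{-(\frac12-\frac1q)\sigma}e^{it(-\Delta)^{\alpha/2}}\bigr\|_{L^{q'}\to L^q}
&\lesssim|t|^{-(\frac12-\frac1q)m}&&\text{if }0<|t|<1,\label{eq:small}\\
\bigl\|(-\Delta)^{-\sigma/2}e^{it(-\Delta)^{\alpha/2}}\bigr\|_{L^{q'}\to L^q}
&\lesssim|t|^{-\delta}&&\text{if }|t|\ge1,\label{eq:large}
\end{align}
with one exception. If $(\sigma,q)=(n,\infty)$, the right-hand side of \eqref{eq:small} must be replaced by $\log(2/|t|)$, and this bound is sharp as $t\to0$.
\end{theorem}

Under (H2) we have $\kappa\ge n/2$ by \eqref{eq:numerology}. Hence $\delta=\frac32$ when $n\ge3$, while $\delta=\min\{\frac32,\frac{\sigma-1}{1-\alpha}\}$ when $n=2$. Theorem~\ref{thm:H} is therefore \cite[Thm.~1.1]{APS}, together with the two-dimensional case in \cite[Sect.~4.2]{APS}. The only change is the exception. The arXiv version of \cite{APS}, to which we refer throughout, asserts \eqref{eq:small} at $(\sigma,q)=(n,\infty)$ as well, and we show that it is false there.

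The same tools give the discrete result \cite[Thm.~1.2]{APS}.

\begin{theorem}[Homogeneous trees]\label{thm:T}
Let $0<\alpha\le2$ and $2<q,\tilde q\le\infty$. Then, for all $t\in\R$,
\[
\bigl\|e^{it(-\Delta)^{\alpha/2}}\bigr\|_{\ell^{q'}(\TQ)\to\ell^{\tilde q}(\TQ)}\lesssim(1+|t|)^{-3/2}.
\]
\end{theorem}

For $\alpha=2$, the estimates on $\Hn$ are in \cite{AP,IS}, with extensions to Damek--Ricci spaces in \cite{APV11} and to higher rank in \cite{AMPVZ}. For fractional powers on $\R^n$, see \cite{GPW,COX}. The only proof of Theorem~\ref{thm:H} that we know of is the one in \cite{APS}. It combines an integral formula for the spherical functions with their Harish-Chandra and Stanton--Tomas expansions, and it treats ten subcases according to $\alpha$, the time $t$ and the distance $r$. When $\alpha<1$, it also has to handle two stationary points that merge.

The proof below uses no expansion of the spherical functions, no splitting according to the size of $r$, and no degenerate stationary point. It rests on three observations.
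\begin{enumerate}
\item The spherical function is an average of Euclidean plane waves against a smooth amplitude. Duistermaat \cite{Dui} proved this for all noncompact symmetric spaces, and in rank one the formula is close to the starting point of Stanton and Tomas \cite{ST}. On $\Hn$ the amplitude is explicit, and we check that it is controlled, with all its derivatives, at every distance.
\item Powers of $1+r$ are harmless next to the exponential decay of the kernel. This is how Anker, Meda, Pierfelice, Vallarino and Zhang \cite{AMPVZ} proceed for $\alpha=2$. We use it to move into the amplitude everything that distinguishes the hyperbolic phase from the Euclidean one at high frequency, and the whole spatial oscillation at low frequency.
\item What remains is the classical Euclidean argument: decompose dyadically, apply stationary phase in $\R^n$ \cite{Lit}, and note that boundedly many scales can be stationary, as in \cite{GPW}.
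\end{enumerate}
This route does not give the precise powers of $r$ in the pointwise kernel bounds of \cite{APS}, which the dispersive estimates do not need. We do not discuss Strichartz estimates.

Section~\ref{sec:tools} contains the reduction to $\R^n$, and Section~\ref{sec:kernel} the kernel estimate. Theorems~\ref{thm:H} and~\ref{thm:T} are proved in Sections~\ref{sec:disp} and~\ref{sec:trees}. Apart from textbook spherical analysis and interpolation, the only result we quote is the Sobolev embedding on $\Hn$, and it is needed only for $\sigma=n$.

\medskip
\noindent\textit{Notation.}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Constants may depend on $n,Q,\alpha,\sigma,q,\tilde q$ and on orders of differentiation. A symbol of order $d$ is a smooth function $g$ with $|\partial^\beta g(\xi)|\lesssim(1+|\xi|)^{d-|\beta|}$ for all $\beta$. We put
\[
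\rho=\tfrac{n-1}2,\qquad D=\sqrt{-\Delta},\qquad w_M(r)=(1+r)^Me^{-\rho r}.
\]

\section{Harmonic analysis tools on hyperbolic spaces}\label{sec:tools}

\subsection{Spectral multipliers}
The facts in this subsection are classical; see \cite{Koo} or \cite[Sect.~2]{APV12}. The spectrum of $D$ is $[\rho,\infty)$, and we parametrize it by $\mu=\sqrt{\lambda^2+\rho^2}$. If $F$ is continuous and rapidly decreasing, then $F(D)f(y)=\int_{\Hn}k_F(d(y,y'))f(y')\dd y'$, written $f*k_F$, where
\begin{equation}\label{eq:inversion}
k_F(r)=\int_0^\infty F(\mu)\,\varphi_\lambda(r)\,p(\lambda)\dd\lambda .
\end{equation}
The Plancherel density $p(\lambda)$ is a positive multiple of $|\Gamma(\rho+i\lambda)/\Gamma(i\lambda)|^2$. Up to a constant, it equals $\lambda^2$ for odd $n$, or $\lambda\tanh\pi\lambda$ for even $n$, times the product of the factors $\lambda^2+j^2$ over $j=\rho-1,\rho-2,\dots$ with $j>0$. Thus $p$ is an even symbol of order $n-1$, with $p(0)=0$ and $p(\lambda)\asymp\lambda^{n-1}$ for $\lambda\ge1$.

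The spherical functions satisfy $\varphi_\lambda(0)=1$ and, for $r>0$,
\begin{equation}\label{eq:mehler}
\varphi_\lambda(r)=c_n(\sinh r)^{2-n}\int_{-r}^{r}(2\cosh r-2\cosh s)^{\frac{n-3}2}e^{i\lambda s}\dd s,
\end{equation}
where $c_n=\Gamma(\frac n2)/\bigl(\sqrt\pi\,\Gamma(\frac{n-1}2)\bigr)$. Finally, convolution with a bounded, compactly supported radial function $k$ has $L^2$ operator norm
\begin{equation}\label{eq:L2}
|\Sn|\,\sup_{\lambda\in\R}\Bigl|\int_0^\infty k(r)\,\varphi_\lambda(r)\,(\sinh r)^{n-1}\dd r\Bigr|.
\end{equation}

\subsection{Reduction to Euclidean space}
Let $\mathrm d\omega$ be the invariant probability measure on $\Sn$. Put $S(u)=\sinh u/u$ and
\[
b(r,s)=S(r)^{2-n}\Bigl[S\Bigl(\frac{r+s}2\Bigr)S\Bigl(\frac{r-s}2\Bigr)\Bigr]^{\frac{n-3}2}.
\]

\begin{lemma}[Spherical functions]\label{lem:spherical}
If $x\in\R^n$ and $r=|x|$, then
\begin{equation}\label{eq:planewaves}
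\varphi_\lambda(r)=\int_{\Sn}e^{i\lambda x\cdot\omega}\,b(r,x\cdot\omega)\dd\omega .
\end{equation}
Moreover, for $j\ge0$, $|s|\le r$ and $\lambda\in\R$,
\begin{equation}\label{eq:bounds}
|\partial_s^jb(r,s)|\lesssim w_{n-1}(r),\qquad
|\partial_\lambda^j\varphi_\lambda(r)|\lesssim w_{n-1+j}(r).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:planewaves} is obvious for $r=0$. For $r>0$, we have
\[
2\cosh r-2\cosh s=(r^2-s^2)\,S\bigl(\tfrac{r+s}2\bigr)S\bigl(\tfrac{r-s}2\bigr),
\]
so \eqref{eq:planewaves} follows by comparing \eqref{eq:mehler} with the elementary identity
\[
\int_{\Sn}g(x\cdot\omega)\dd\omega=c_nr^{2-n}\int_{-r}^r(r^2-s^2)^{\frac{n-3}2}g(s)\dd s .
\]
Since $S(u)\asymp e^u/(1+u)$ for $u\ge0$,
\[
(1+r)^{-2}e^r\lesssim S\bigl(\tfrac{r+s}2\bigr)S\bigl(\tfrac{r-s}2\bigr)\lesssim e^r .
\]
The upper bound if $n\ge3$, and the lower bound if $n=2$, give $b\lesssim w_{n-1}$. Next, $(\log S)'(u)=\coth u-1/u$ is smooth and bounded on $\R$, as are all its derivatives. Hence $|\partial_s^jb|\lesssim b$. The last estimate follows by differentiating \eqref{eq:planewaves}.
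\end{proof}

\begin{lemma}[Euclidean form of the kernel]\label{lem:euclid}
There is a function $a(x,\xi)$, defined for $x\in\R^n$ and $|\xi|\ge n$, such that
\[
k_F(|x|)=\int_{\R^n}e^{ix\cdot\xi}\,F(|\xi|)\,a(x,\xi)\dd\xi
\]
for every continuous $F$ with compact support in $[n,\infty)$, and
\[
|\partial_\xi^\beta a(x,\xi)|\lesssim w_{n-1+|\beta|}(|x|)\,|\xi|^{-|\beta|}.
\]
\end{lemma}

\begin{proof}
Insert \eqref{eq:planewaves} in \eqref{eq:inversion} and set $\xi=\mu\omega$. Since $\mathrm d\lambda=\mu\lambda^{-1}\dd\mu$, the formula holds with
\[
a(x,\xi)=|\Sn|^{-1}\,e^{i(\lambda-\mu)x\cdot\omega}\;b(|x|,x\cdot\omega)\;\mu^{2-n}\lambda^{-1}p(\lambda),
\]
where $\mu=|\xi|$, $\omega=\xi/|\xi|$ and $\lambda=\sqrt{\mu^2-\rho^2}$. In the region $|\xi|\ge n>2\rho$, the functions $\omega$, $\lambda-\mu=-\rho^2/(\lambda+\mu)$ and $\mu^{2-n}\lambda^{-1}p(\lambda)$ are symbols of order $0$ in $\xi$. By the chain rule and \eqref{eq:bounds}, each derivative in $\xi$ therefore costs at most a factor $(1+|x|)|\xi|^{-1}$.
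\end{proof}

\subsection{Convolution}
We need only the following easy and well-known case of the Kunze--Stein phenomenon; compare \cite[Thm.~4.2]{APV11}.

\begin{lemma}\label{lem:KS}
Let $M\ge0$ and $2<q\le\infty$. If $k$ is radial and $|k|\le w_M$, then $\|f*k\|_{L^q}\le C\|f\|_{L^{q'}}$, with $C=C(n,M,q)$.
\end{lemma}

\begin{proof}
Consider convolution with the restriction of $k$ to the shell $\ell\le r<\ell+1$, where $\ell=0,1,\dots$ Its $L^1\to L^\infty$ norm is $O(w_M(\ell))$. By \eqref{eq:L2} and \eqref{eq:bounds}, its $L^2\to L^2$ norm is $O((1+\ell)^{M+n-1})$. By the Riesz--Thorin theorem, its $L^{q'}\to L^q$ norm is $O\bigl((1+\ell)^{M+n-1}e^{-(1-2/q)\rho\ell}\bigr)$, which is summable in $\ell$.
\end{proof}

\section{Kernel analysis}\label{sec:kernel}

The next lemma is standard stationary phase \cite[Ch.~VIII]{Ste}. We include the usual proof to make the uniformity explicit.

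\begin{lemma}[Oscillatory integrals]\label{lem:osc}
Let $K\subset\R^d$ be compact, and let $\Phi$ be real and smooth near $K$. For $u\in C^\infty(\R^d)$ supported in $K$, $T\ge0$ and $y\in\R^d$, put
\[
I(T,y)=\int_{\R^d}e^{i(y\cdot\xi+T\Phi(\xi))}u(\xi)\dd\xi .
\]
The following estimates hold with constants independent of $u$, $T$ and $y$.
\begin{itemize}
\item[\rm(a)] If $|\nabla\Phi|\ge c>0$ on $K$, then $|I(T,0)|\lesssim(1+T)^{-L}\|u\|_{C^L}$ for every integer $L\ge0$. The constant depends only on $d$, $L$, $c$ and upper bounds for the measure of $K$ and for the derivatives of $\Phi$ on $K$.
\item[\rm(b)] If $|\nabla\Phi(\xi)-\nabla\Phi(\xi')|\ge c|\xi-\xi'|$ on $K\times K$, with $c>0$, then $|I(T,y)|\lesssim(1+T)^{-d/2}\|u\|_{C^{d+1}}$.
\item[\rm(c)] If $d=1$, the zeros of $\Phi'$ in $K$ are simple, and $u$ vanishes at them, then $|I(T,0)|\lesssim(1+T)^{-3/2}\|u\|_{C^4}$.
\end{itemize}
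\end{lemma}

\begin{proof}
We may assume that $T\ge1$ and, after a cutoff, that $\Phi\in C_c^\infty(\R^d)$.

(a) Integrate by parts $L$ times with the vector field $|\nabla\Phi|^{-2}\nabla\Phi\cdot\nabla$.

(b) For $h\ne0$, put $\Phi_h=(\Phi(\cdot+h)-\Phi)/|h|$. Then
\[
|I(T,y)|^2\le\int_{\R^d}\Bigl|\int_{\R^d}e^{iT|h|\Phi_h(\xi)}\,u(\xi+h)\,\overline{u(\xi)}\dd\xi\Bigr|\dd h .
\]
The derivatives of $\Phi_h$ are bounded uniformly in $h$, and $|\nabla\Phi_h|\ge c$ on $K\cap(K-h)$. By (a), the inner integral is $O\bigl((1+T|h|)^{-d-1}\|u\|_{C^{d+1}}^2\bigr)$. Now integrate in $h$.

(c) By (a) and a partition of unity, we may assume that $K$ is an interval around one zero of $\Phi'$, on which $\Phi''\neq0$. By Taylor's formula, $v=u/\Phi'$ is smooth and $\|v\|_{C^3}\lesssim\|u\|_{C^4}$. An integration by parts gives $I(T,0)=iT^{-1}\int e^{iT\Phi}v'$, and (b) applies.
\end{proof}

Fix $\chi\in C_c^\infty(\R)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

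\begin{theorem}[Kernel estimate]\label{thm:kernel}
Assume {\rm(H1)} or {\rm(H2)}. For $t>0$, $\Re z=\sigma$ and $R\in\{n,2n,4n,\dots\}$, let $k$ be the kernel of $\chi(D/R)D^{-z}e^{itD^\alpha}$. There is $M\ge0$ such that, uniformly in $t$, $z$, $R$ and $r\ge0$,
\[
|k(r)|\lesssim(1+|z|)^Mw_M(r)\times
\begin{cases}
t^{-m/2}&\text{if $t<1$ and $\sigma<n$,}\\
\log(2/t)&\text{if $t<1$ and $\sigma=n$,}\\
t^{-\delta}&\text{if $t\ge1$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Write $W=(1+|z|)^Mw_M(r)$, where $M$ may be increased finitely many times. With $\eta(\mu)=\chi(\mu)-\chi(2\mu)$, we have
\[
\chi(\mu/R)=\chi(\mu/n)+\sum_N\eta(\mu/N),\qquad N=2n,4n,\dots,R .
\]
Decompose $k=k_0+\sum_Nk_N$ accordingly.

\smallskip
\noindent\textit{Step 1: low frequencies.}
By \eqref{eq:inversion} and evenness in $\lambda$,
\[
k_0(r)=\frac12\int_{\R}e^{it\mu^\alpha}\,\chi(\mu/n)\,\mu^{-z}\,\varphi_\lambda(r)\,p(\lambda)\dd\lambda .
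\]
We take $\mu^\alpha$ as the phase and everything else as the amplitude. The derivative of the phase is $\alpha\lambda\mu^{\alpha-2}$, whose only zero, $\lambda=0$, is simple. The amplitude vanishes there because $p(0)=0$. It is supported in $[-2n,2n]$, and its $C^4$ norm is $O(W)$ by \eqref{eq:bounds}. Lemma~\ref{lem:osc}(c) gives
\[
|k_0(r)|\lesssim W(1+t)^{-3/2},
\]
which suffices in all three cases.

\smallskip
\noindent\textit{Step 2: one dyadic scale.}
Choose $x\in\R^n$ with $|x|=r$, and put $T=tN^\alpha$. By Lemma~\ref{lem:euclid} and rescaling,
\[
k_N(r)=N^{n-z}\int_{\R^n}e^{i(Nx\cdot\xi+T|\xi|^\alpha)}u_N(\xi)\dd\xi,
\qquad u_N(\xi)=\eta(|\xi|)\,|\xi|^{-z}a(x,N\xi).
\]
The amplitude $u_N$ is supported in $K=\{\frac12\le|\xi|\le2\}$. Fix an integer $L\ge\max\{n+1,\nu+2\}$. Then $\|u_N\|_{C^L}\lesssim W$ uniformly in $N$, and $|N^{n-z}|=t^{-\nu}T^\nu$.

Since $\alpha\ne1$, the gradient $\alpha|\xi|^{\alpha-2}\xi$ of $|\xi|^\alpha$ is a diffeomorphism of $\R^n\smallsetminus\{0\}$, and its inverse is Lipschitz on compact sets. Hence Lemma~\ref{lem:osc}(b) gives
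\begin{equation}\label{eq:crit}
|k_N(r)|\lesssim WB_N,\qquad B_N=t^{-\nu}T^\nu(1+T)^{-n/2}.
\end{equation}
Call $N$ \emph{critical} if
\[
\tfrac\alpha4\,tN^{\alpha-1}\le r\le4\alpha\,tN^{\alpha-1}.
\]
At most $1+4/|\alpha-1|$ values of $N$ are critical. On $K$, the gradient of $|\xi|^\alpha$ has length between $\alpha/2$ and $2\alpha$. So if $N$ is not critical, the gradient of $Nx\cdot\xi+T|\xi|^\alpha$ has length $\gtrsim Nr+T$ on $K$. Applying Lemma~\ref{lem:osc}(a) to this phase divided by $Nr+T$, we get
\begin{equation}\label{eq:noncrit}
|k_N(r)|\lesssim W\,t^{-\nu}T^\nu(1+T)^{-L}\qquad\text{if $N$ is not critical.}
\end{equation}

\smallskip
\noindent\textit{Step 3: summation.}
The numbers $T=tN^\alpha$ form a geometric progression of ratio $2^\alpha$, and they all exceed $t$. Therefore
\[
\sum_Nt^{-\nu}T^\nu(1+T)^{-L}\lesssim
\begin{cases}
t^{-\nu}&\text{if $t<1$ and $\nu>0$,}\\
\log(2/t)&\text{if $t<1$ and $\nu=0$,}\\
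t^{-L}&\text{if $t\ge1$.}
\end{cases}
\]
Since $\nu\le m/2$ and $L\ge2$, this disposes of the terms \eqref{eq:noncrit}.

It remains to bound $B_N$ for one critical $N$, and powers of $r$ may be absorbed into $W$. We have $tN^{\alpha-1}\asymp r$. Using \eqref{eq:numerology}, we obtain three bounds.
\begin{itemize}
\item[(i)] If $\sigma\ge\sigma_0$, then $0\le\nu\le n/2$, so $B_N\le t^{-\nu}$.
\item[(ii)] If $\kappa\ge n/2$, then
\[
B_N\le t^{-n/2}N^{\sigma_0-\sigma}=t^{-\kappa}(tN^{\alpha-1})^{\kappa-n/2}\lesssim t^{-\kappa}r^{\kappa-n/2}.
\]
\item[(iii)] If $\alpha>1$ and $t\ge1$, then $t\lesssim r$ and $N^{\alpha-1}\lesssim r$, so
\[
B_N\le N^n\lesssim t^{-3/2}\,r^{\frac32+\frac n{\alpha-1}}.
\]
\end{itemize}
For $t<1$, use (i) if $\sigma\ge\sigma_0$. Otherwise (H1) holds and $n/2<\kappa\le m/2$, so (ii) applies. For $t\ge1$, use (iii) under (H1) and (ii) under (H2).
\end{proof}

\section{Dispersive estimates on hyperbolic spaces}\label{sec:disp}

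We now prove Theorem~\ref{thm:H}. By complex conjugation, we may assume that $t>0$. As $R\to\infty$, $\chi(D/R)$ tends strongly to the identity on $L^2$. By testing against simple functions, operator bounds for $\chi(D/R)D^{-z}e^{itD^\alpha}$ that are uniform in $R$ therefore pass to $D^{-z}e^{itD^\alpha}$.

\subsection{Large time}
Estimate \eqref{eq:large} follows from Theorem~\ref{thm:kernel}, with $z=\sigma$, and Lemma~\ref{lem:KS}.

\subsection{Small time, $\sigma<n$}
The operators
\[
U_\zeta=e^{\zeta^2}D^{-\zeta\sigma}e^{itD^\alpha},\qquad0\le\Re\zeta\le1,
\]
form an analytic family. They are uniformly bounded on $L^2$, because $D\ge\rho>0$. On the line $\Re\zeta=1$, Theorem~\ref{thm:kernel} gives $\|U_\zeta\|_{L^1\to L^\infty}\lesssim t^{-m/2}$, since $w_M$ is bounded and $e^{\zeta^2}$ absorbs the powers of $|\zeta|$. Stein's interpolation theorem \cite[Ch.~V, Thm.~4.1]{SW} yields
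\[
\|U_\theta\|_{L^{q'}\to L^q}\lesssim t^{-\theta m/2},\qquad\theta=1-\tfrac2q .
\]
This is \eqref{eq:small}.

\subsection{Small time, $\sigma=n$}
Here (H2) holds and $m=0$. Suppose first that $q<\infty$, and let $s=(\frac12-\frac1q)n$. The Sobolev embedding on $\Hn$ \cite[Prop.~3.1]{APV12} states that $D^{-s}$ is bounded from $L^2$ to $L^q$. By duality, it is also bounded from $L^{q'}$ to $L^2$. Hence $D^{-s}e^{itD^\alpha}D^{-s}$ is bounded from $L^{q'}$ to $L^q$ uniformly in $t$, which is \eqref{eq:small}.

If $q=\infty$, Theorem~\ref{thm:kernel} gives the upper bound $\log(2/t)$. For the lower bound, take $t$ so small that $\Lambda=t^{-1/\alpha}\ge2n$, and let $F(\mu)=\mu^{-n}e^{it\mu^\alpha}e^{-\mu^2/\Lambda^2}$. The heat semigroup contracts $L^1$ and $k_F$ is continuous, so
\begin{align*}
\|D^{-n}e^{itD^\alpha}\|_{L^1\to L^\infty}&\ge\|F(D)\|_{L^1\to L^\infty}\ge\Re k_F(0)\\
&\ge\frac{\cos1}e\int_{\mu\le\Lambda}\mu^{-n}p(\lambda)\dd\lambda-\int_{\mu>\Lambda}e^{-\mu^2/\Lambda^2}\mu^{-n}p(\lambda)\dd\lambda .
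\end{align*}
For $\mu\ge n$ we have $\mu^{-n}p(\lambda)\dd\lambda\asymp\mathrm d\mu/\mu$. The right-hand side is thus at least $c\log\Lambda-C$ with $c>0$, which is $\gtrsim\log(2/t)$ for small $t$. This completes the proof of Theorem~\ref{thm:H}.\qed

\section{Homogeneous trees}\label{sec:trees}

On $\TQ$, let $\Delta f(y)$ be the mean of $f$ over the neighbours of $y$, minus $f(y)$. Put $\gamma_0=2\sqrt Q/(Q+1)<1$. We recall the following from spherical analysis on trees \cite[Ch.~II]{FTN}. The spherical function for the eigenvalue $1-\gamma_0\cos\theta$ of $-\Delta$ is
\[
\varphi_\theta(r)=Q^{-r/2}\,\frac{Q\sin((r+1)\theta)-\sin((r-1)\theta)}{(Q+1)\sin\theta},\qquad r=0,1,\dots
\]
The operator $e^{it(-\Delta)^{\alpha/2}}$ is convolution with
\[
k_t(r)=c_Q\int_{\R/2\pi\Z}e^{it(1-\gamma_0\cos\theta)^{\alpha/2}}\,\varphi_\theta(r)\,\frac{\sin^2\theta}{1-\gamma_0^2\cos^2\theta}\dd\theta .
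\]
Convolution with the indicator of a sphere of radius $r$ has $\ell^2$ operator norm equal to $\sup_{\theta\in\R}|\varphi_\theta(r)|$ times the cardinality of the sphere, and this cardinality is at most $2Q^r$.

\begin{proof}[Proof of Theorem~\ref{thm:T}]
We repeat Step~1 above. For an integer $\ell$, the quotient $\sin(\ell\theta)/\sin\theta$ is, up to sign, a sum of $|\ell|$ exponentials with frequencies smaller than $|\ell|$ in absolute value. Hence
\[
|\partial_\theta^j\varphi_\theta(r)|\le(1+r)^{j+1}Q^{-r/2}.
\]
The derivative of the phase is $\sin\theta$ times a smooth positive function. Its zeros $0$ and $\pi$ are simple, and the amplitude vanishes at both. After a partition of unity on the circle, Lemma~\ref{lem:osc}(c) gives
\[
|k_t(r)|\lesssim(1+|t|)^{-3/2}(1+r)^5Q^{-r/2}.
\]
Convolution with the restriction of $k_t$ to the sphere of radius $r$ has norm $|k_t(r)|$ from $\ell^1$ to $\ell^\infty$, and norm at most $2(1+r)Q^{r/2}|k_t(r)|$ on $\ell^2$. By the Riesz--Thorin theorem, its $\ell^{q'}\to\ell^q$ norm is
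\[
\lesssim(1+|t|)^{-3/2}(1+r)^6Q^{-(\frac12-\frac1q)r}.
\]
Summing over $r$ proves the theorem when $q=\tilde q$. The general case follows by applying this with $\min\{q,\tilde q\}$, since the spaces $\ell^q$ increase with $q$.
\end{proof}

\begin{thebibliography}{AMPVZ}

\bibitem[AMPVZ]{AMPVZ} J.-Ph. Anker, S. Meda, V. Pierfelice, M. Vallarino and H.-W. Zhang, \emph{Schr\"odinger equation on noncompact symmetric spaces}, J. Differential Equations 356 (2023); arXiv:2104.00265.

\bibitem[APS]{APS} J.-Ph. Anker, G. Palmirotta and Y. Sire, \emph{The Schr\"odinger equation with fractional Laplacian on hyperbolic spaces and homogeneous trees}, J. Differential Equations (2026), doi:10.1016/j.jde.2025.114065; arXiv:2412.00780.

\bibitem[AP]{AP} J.-Ph. Anker and V. Pierfelice, \emph{Nonlinear Schr\"odinger equation on real hyperbolic spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1853--1869.

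\bibitem[APV11]{APV11} J.-Ph. Anker, V. Pierfelice and M. Vallarino, \emph{Schr\"odinger equations on Damek--Ricci spaces}, Comm. Partial Differential Equations 36 (2011), 976--997.

\bibitem[APV12]{APV12} J.-Ph. Anker, V. Pierfelice and M. Vallarino, \emph{The wave equation on hyperbolic spaces}, J. Differential Equations 252 (2012), 5613--5661; arXiv:1010.2372.

\bibitem[COX]{COX} Y. Cho, T. Ozawa and S. Xia, \emph{Remarks on some dispersive estimates}, Commun. Pure Appl. Anal. 10 (2011), 1121--1128.

\bibitem[Dui]{Dui} J. J. Duistermaat, \emph{On the similarity between the Iwasawa projection and the diagonal part}, M\'em. Soc. Math. France (N.S.) 15 (1984), 129--138.

\bibitem[FTN]{FTN} A. Fig\`a-Talamanca and C. Nebbia, \emph{Harmonic analysis and representation theory for groups acting on homogeneous trees}, Cambridge Univ. Press, 1991.

\bibitem[GPW]{GPW} Z. Guo, L. Peng and B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. 254 (2008), 1642--1660; arXiv:0802.3167.

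\bibitem[IS]{IS} A. D. Ionescu and G. Staffilani, \emph{Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$}, Math. Ann. 345 (2009), 133--158.

\bibitem[Koo]{Koo} T. H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in: Special functions: group theoretical aspects and applications, Reidel, 1984, 1--85.

\bibitem[Lit]{Lit} W. Littman, \emph{Fourier transforms of surface-carried measures and differentiability of surface averages}, Bull. Amer. Math. Soc. 69 (1963), 766--770.

\bibitem[ST]{ST} R. J. Stanton and P. A. Tomas, \emph{Expansions for spherical functions on noncompact symmetric spaces}, Acta Math. 140 (1978), 251--276.

\bibitem[Ste]{Ste} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ. Press, 1971.

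\end{thebibliography}

\end{document}
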